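# Linear Fractional Recurrences of Zero Entropy: Degree Growth in Every Order

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Fix $k\ge2$ and two vectors $\alpha,\beta\in\mathbf C^{k+1}$. The recurrence
$$x_{n+k}=\frac{\alpha_0+\alpha_1x_n+\cdots+\alpha_kx_{n+k-1}}{\beta_0+\beta_1x_n+\cdots+\beta_kx_{n+k-1}}\tag{0.1}$$
defines a map $f:(x_0,\dots,x_{k-1})\mapsto(x_1,\dots,x_k)$. We always assume that
$$\alpha\notin\mathbf C\beta,\qquad(\alpha_1,\beta_1)\ne(0,0),\qquad(\beta_1,\dots,\beta_k)\ne0.\tag{0.2}$$
Then $f$ is a birational map of $\mathbf P^k$. Its dynamical degree is
$$\delta=\lim_{n\to\infty}(\deg f^n)^{1/n},\tag{0.3}$$
and $\log\delta$ is its algebraic entropy. We ask for which parameters $\delta=1$.

Bedford and Kim [BK1] computed $\delta$ for $k=2$. They found periodic maps, of periods 6, 5, 8, 12, 18 and 30, and maps of quadratic degree growth. Cima and Zafar [CZ] treated a larger planar family.

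For $k\ge3$ less was known. The periodic maps of order 3 are classified in [BK3], which also gives examples of quadratic and of exponential growth. For general $k$, [BK2] computes the generic value of $\delta$, constructs maps of period $4k$, and proves that the Lyness map has quadratic growth. It also shows that $f$ is not periodic if $(\beta_2,\dots,\beta_k)\neq0$. These papers do not determine the locus $\delta=1$ for any $k\ge3$.

Set $\gamma=\beta_1\alpha-\alpha_1\beta$.

**Theorem 1.** *Suppose that $(\beta_2,\dots,\beta_k)\ne0$. Then $\delta>1$, unless $\beta_1\neq0$ and exactly one of $\gamma_2,\dots,\gamma_k$ is nonzero.*

**Theorem 2.** *Let $k\ge3$ and $\gamma_2\gamma_k\ne0$. Then $\delta=1$ if and only if an affine change of the variable $x$ takes (0.1) to one of the following:*
$$x_{n+k}x_n=a+x_{n+1}+\cdots+x_{n+k-1},\qquad a\in\mathbf C,\tag{0.4}$$
$$x_{n+k}x_n=\sum_{j=1}^{k-1}\rho^{k-1-j}x_{n+j},\qquad\rho^k=1,\ \rho\ne1,\tag{0.5}$$
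$$x_{n+k}(x_n+\rho^{k-1})=\frac{\rho^{k-2}}{1-\rho}+\sum_{j=1}^{k-1}\rho^{k-1-j}x_{n+j},\qquad\rho^k=-1,\tag{0.6}$$
$$x_{n+3}x_n=-1-x_{n+1}+x_{n+2}\qquad(k=3).\tag{0.7}$$
*The recurrences (0.6) have period $4k$. The recurrence (0.7), and (0.4) with $(k,a)=(3,1)$, have period 8. For all the others in this list, $\deg f^n$ grows quadratically.*

The hypothesis of Theorem 2 is weaker than the nondegeneracy condition (2.4) of [BK2], which requires all of $\gamma_2,\dots,\gamma_k$ to be nonzero.

The main assertion is that the list is complete. Equation (0.4) goes back to Lyness [L], (0.6) is from [BK2], and (0.7) is due to Csörnyei and Laczkovich [CL]. The family (0.5) appears in [BK3] for $k=3$, and we have not found it in the literature for $k\ge4$. After a rescaling by powers of a constant, its solutions satisfy an equation of order $k+1$ whose singularities were computed for small $k$ in [GRW].

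The exception in Theorem 1 is necessary. For $0<j<k$ and $\lambda\ne0$, the recurrence
$$x_{n+k}=\frac{\lambda x_{n+j}}{1+x_n-\lambda x_{n+j}}\tag{0.8}$$
has at most linear degree growth (see §3). The case $k=2$, $\lambda=1$ was solved by Palladino [P]. For $k=2$, this family must also be excepted from Theorem 1 in the 2005 preprint of [BK1]: it is the case $n_1=3$ of formula (4.4) there.

In particular, the hypothesis of Theorem 2 cannot simply be dropped. We do not complete the classification when $\gamma_2\gamma_k=0$; in that range we have only Theorem 1.

We do not regularize $f$. In §§1–2 we show instead that $\delta=1$ produces an invariant limit of linear systems. This is a concrete form of the nef eigenclasses of [BFJ] and [DF]. Its positivity reduces the problem to an initial stretch of the orbits of the exceptional hypersurfaces. Theorem 1 is proved in §3. In §4 we set up the counting arguments for Theorem 2, and §§5–7 exclude all parameters outside the list. Quadratic growth is proved in §8.

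## §1. Setting and Valuations

A birational map $g$ of $\mathbf P^k$ satisfies $\deg g^{-1}\le(\deg g)^{k-1}$. So $\delta(f)=1$ if and only if $\delta(f^{-1})=1$.

**Lemma 1.1.** *If $\beta_1=0$, then $\delta>1$.*

*Proof.* The map $f^{-1}$ is polynomial. Let $j\geq1$ be minimal with $\beta_{j+1}\ne0$, and let $\lambda>1$ solve $\lambda^{-k}+\lambda^{-j}=1$. Give $x_i$ the weight $\lambda^{-i}$ for $0\le i<k$. When (0.1) is solved for $x_n$, the term $x_{n+k}x_{n+j}$ dominates. By descending induction, $x_n$ has weighted degree $\lambda^{-n}$ for all $n<0$. ∎

From now on $\beta_1\ne0$. After a translation, (0.1) reads
$$x_{n+k}B_n=A_n,\qquad A_n=a+\sum_{j=1}^{k-1}a_jx_{n+j},\quad B_n=x_n+b+\sum_{j=1}^{k-1}b_jx_{n+j},\tag{1.1}$$
with $a_j=\gamma_{j+1}/\beta_1^2$ and $b_j=\beta_{j+1}/\beta_1$. Let $\sigma$ be the automorphism $x_n\mapsto x_{n+1}$ of the field $\mathbf C(x_0,\dots,x_{k-1})$.

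By a *valuation* we mean a positive multiple of the order along a prime divisor on a birational model of $\mathbf P^k$. We use the following notation.

- The *weight* of a function $g$ is $-v(g)$.
- We put $v_n=v\circ\sigma^n$, and write $v\to v_1$.
- For an irreducible variety $Z$, $\operatorname{ord}_Z$ is the order of vanishing at its generic point. If $Z$ is a hypersurface of $\mathbf C^k$, we call $\operatorname{ord}_Z$ an *affine divisor*.
- For $I\subset\{0,\dots,k-1\}$, $[I]$ is the monomial valuation in which $x_i$ has weight 1 for $i\in I$ and weight 0 otherwise. We write $[i]$ for a singleton and $[i,j)$ for an interval. Thus $[0,k)$ is the hyperplane at infinity.

We need two standard facts (see [JM, §5]). First, $|v(P)|\le C(v)\deg P$ for nonzero polynomials $P$, by Izumi's inequality. Second, let $v=\operatorname{ord}_E$, and let $y_1,\dots,y_l$ be local parameters at the generic point of its center in $\mathbf C^k$. Then
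$$1+\operatorname{ord}_E(dx_0\wedge\cdots\wedge dx_{k-1})\ge\sum v(y_i),\tag{1.2}$$
with equality only if $v$ is monomial in the $y_i$.

Let $u$ be a monomial valuation in some affine coordinates on $(x_1,\dots,x_{k-1})$-space, possibly trivial. Write $\langle u,t\rangle$ for its monomial extension in which $B_0$ has weight $t$. By (1.1),
$$\langle u,t\rangle\text{ is the monomial extension of }u\text{ in which }x_k\text{ has weight }-u(A_0)-t.\tag{1.3}$$
If $B_0-x_0$ has weight at most $t$, it is also the monomial extension in which $x_0$ has weight $t$.

The map $f$ is an isomorphism from $\{A_0B_0\ne0\}$ onto $\{A_{-1}x_{k-1}\ne0\}$. When $A_0$ is not constant, put
$$\tau=\operatorname{ord}_{\{A_0=0\}},\quad\tau'=\operatorname{ord}_{\{A_{-1}=0\}},\quad Y=\{A_{-1}=x_{k-1}=0\},\quad Y'=\{A_0=B_0=0\}.$$
By (1.3), $\tau\to\operatorname{ord}_Y$ and $\operatorname{ord}_{Y'}\to\tau'$.

## §2. An Invariant Class

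**Proposition 2.1.** *Suppose $\delta=1$. Then there are a real function $\varphi$ on valuations and constants $m,m'\ge0$, not both zero, with the following properties.*

*(a) $\varphi(v_1)=\varphi(v)-m\,v(x_k)+m'\,v(B_0)$.*

*(b) $\varphi$ vanishes on affine divisors, and $d:=\varphi[0,k)>0$.*

*(c) Given $\epsilon>0$ and finitely many valuations, there are $N>0$ and coprime polynomials $P,P'$ such that $-v(P)/N$ and $-v(P')/N$ are within $\epsilon$ of $\varphi(v)$ for each of them.*

*(d) If some $b_j\ne0$, then $m=0$. If $A_0$ is constant, or if some point of $Y'$ has a backward orbit which never meets $\{x_{k-1}=0\}$, then $m'=0$.*

By (c), inequalities that hold for the weights of all polynomials pass to $\varphi$. For example, $\varphi$ is convex and nondecreasing in the weights of a monomial valuation.

*Proof.* Write $f^{-n}=(F_1/F_0,\dots,F_k/F_0)$, where the polynomials $F_i$ have no common factor. Put $h_n(v)=\max_i(-v(F_i))$ and $d_n=\deg f^{-n}=h_n[0,k)$.

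Let $\nu_n$ be the largest degree of the $F_i$ in $x_0$. Let $m'_n$ be their smallest order along $Y'$, with $m_n'=0$ if $A_0$ is constant. Expand each $F_i$ in powers of $B_0$, with coefficients in $\mathbf C[x_1,\dots,x_{k-1}]$. Coprimality gives $m_n:=\nu_n-m_n'\ge0$. Substituting $B_0=A_0/x_k$ shows that the
$$F_i\,x_k^{\nu_n}A_0^{-m_n'}=F_i\,x_k^{m_n}B_0^{-m'_n}$$
are polynomials in $x_1,\dots,x_k$ without common factor. Hence
$$h_{n+1}(v_1)=h_n(v)-m_nv(x_k)+m_n'v(B_0).\tag{2.1}$$

For a sequence $c_n=O(d_n)$, let $\operatorname{Lim}c_n$ be the limit of $\sum c_ns^n/\sum d_ns^n$ as $s\uparrow1$ along a fixed ultrafilter. The series converge because $\delta=1$. The denominator tends to infinity, so $\operatorname{Lim}$ is shift invariant.

Put $\varphi=\operatorname{Lim}h_n$, $m=\operatorname{Lim}m_n$ and $m'=\operatorname{Lim}m_n'$. Then (a) and (b) hold. For (c), truncate the series, and take for $P$ and $P'$ products of suitable powers of general linear combinations of the $F_i$.

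By (1.3), $\{B_0=0\}\to[k-1]$ and $[0]\to\{x_{k-1}=0\}$. Thus
$$\varphi[0]=\varphi[k-1]=m+m'.\tag{2.2}$$
Suppose $m=m'=0$. The valuation $[i]_1$ can give positive weight only to the variables $x_{i-1}$ and $x_{k-1}$. So (a) and (c) give $\varphi[i]\le\varphi[i-1]$. Then $d\le\sum\varphi[i]\le0$, contrary to (b).

It remains to prove (d). At a point whose backward orbit is defined we have $F_0\ne0$ for every $n$, which gives the second assertion.

For the first, let $v=[0,k)$. For $n<0$ we have $B_n=A_n/x_{n+k}$. Inductively $B_n$ has no pole at $v$, and the leading part of $x_n$ is a linear form $\ell_n$ with $\ell_n=-\sum b_j\ell_{n+j}$. If $l$ is the order of this linear recurrence, any $l$ consecutive forms are independent, so $\ell_n\ne0$. Thus $v(x_n)=-1$ and $v(B_n)\ge0$ for all $n<0$. Now (2.1) gives $d_n\ge m_0+\cdots+m_{n-1}$. Hence $\sum d_ns^n\ge\frac s{1-s}\sum m_ns^n$, and $m=0$. ∎

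## §3. Non-critical Maps

*Proof of Theorem 1.* Suppose that $\delta=1$ and some $b_j\ne0$. By Proposition 2.1, $m=0$ and $A_0$ is not constant. Rescale $\varphi$ so that $m'=1$. We assume that $A_0$ involves at least two variables, and derive a contradiction.

For rational $t\le1$, let $D_i(c,t)$ be the value of $\varphi$ on the monomial valuation in which $x_i-c$ has weight $t$ and the other variables have weight 1.

Suppose $u$ gives $A_0$ weight 1. Then $x_k$ has weight 1 in $\langle u,0\rangle$, and
$$\varphi(\langle u,0\rangle_1)=\varphi\langle u,0\rangle\le\varphi\langle u,t\rangle\qquad(t\ge0).\tag{3.1}$$
Comparing with $\langle u,1\rangle$ in this way gives
$$D_0(c,t)\le D_1(c,t)\le\cdots\le D_{k-1}(c,t).\tag{3.2}$$

*Step 1: $d=k$.* Since $[0,k)\to[0,k-1)$, we have $D_{k-1}(0,0)=d-1$. By (3.2) and convexity, $D_i(0,1-\eta)\le d-\eta$ for all $i$ and $0<\eta\le1$.

For a linear form $\ell$, let $v_{\ell,\eta}$ be the monomial valuation which gives weight $1-\eta$ to $\ell$ and weight 1 to the rest of a basis. The top homogeneous part of a polynomial $P$ has at most $\deg P$ linear factors. So for pairwise nonproportional forms,
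$$\sum_\ell\big(d-\varphi(v_{\ell,\eta})\big)\le\eta d.\tag{3.3}$$
Taking the coordinates gives $d\ge k$.

On the other hand, at $[0,k)$ the functions $B_0,\dots,B_{k-1}$ have simple poles, and $x_k,\dots,x_{2k-1}$ have none. So the $k$-th shift of $[0,k)$ is centered in $\mathbf C^k$, and there $\varphi=d-k$. This number is at most 0, so $d=k$.

It now follows from (3.3) that $\varphi(v_{\ell,\eta})=k-\eta$ if $\ell$ is a multiple of a coordinate, and $\varphi(v_{\ell,\eta})=k$ otherwise.

*Step 2: the linear part of $A_0$ is proportional to $\ell=\sum b_jx_j$.* Suppose not. Let $u$ give weight $1-\eta$ to $\ell$ and weight 1 to the rest of a basis. By (3.1),
$$\varphi(v_{\sigma^{-1}\ell,\eta})\le\varphi\langle u,1-\eta\rangle\le D_0(0,1-\eta)=k-\eta.$$
So $\ell$ is a multiple of a coordinate $x_j$, and $\varphi\langle u,1-\eta\rangle=k-\eta$.

On valuations monomial in $x_0,\dots,x_{k-1}$, the function $\varphi$ is the support function of a compact convex set $\Delta\subset\{\sum\mu_i\le k\}$. We obtain $\mu\in\Delta$ with $\sum\mu_i-\eta(\mu_0+\mu_j)=k-\eta$. Letting $\eta\to0$ gives a point of $\Delta$ with $\sum\mu_i=k$ and $\mu_0+\mu_j\le1$. But $D_i(0,0)=k-1$ forces every $\mu_i\ge1$ at such a point.

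*Step 3.* By Step 2 there are constants $c\ne0$ and $c'$ with $(x_k-c)B_0=-c(x_0-c')$. Hence
$$D_{k-1}(c,t-1)=D_0(c',t)-1\qquad(t\le0).\tag{3.4}$$
If $c=c'$, then (3.2) and (3.4) make $D_{k-1}(c,t)$ negative for $t\ll0$. This is impossible, because $\varphi$ is monotone and vanishes on the divisor $\{x_{k-1}=c\}$. So $c\ne c'$, and $D_0(c,-1)\le k-2$.

If $a_i=0$, then $\varphi[i-1]=\varphi[i]$. If $a_i\neq0$, then $\varphi[i-1]=\varphi[\{0,i\}]-1\le\varphi[i]$. By (2.2), all $\varphi[i]$ equal 1. Also $Y'=\{x_0=c',\,A_0=0\}$ and $\varphi(\operatorname{ord}_{Y'})=-1$.

Suppose $P$ has degree at most $N$ in each variable, and order at least $N'$ along $Y'$. Its coefficient of $(x_0-c')^i$ is divisible by $A_0^{N'-i}$ for $i\le N'$. So each such coefficient has joint degree at most $2N-N'+i$ in any two variables of $A_0$. It follows that $D_0(c',-1)\le k-2$.

Finally, consider the part of $P$ of highest degree in $x_1,\dots,x_{k-1}$. Its orders at $x_0=c$ and $x_0=c'$ add up to at most $\deg_{x_0}P$. Therefore
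$$2k-4\ge D_0(c,-1)+D_0(c',-1)\ge2D_0(0,0)-\varphi[0]=2k-3,$$
a contradiction. ∎

For (0.8), put $g_0=\cdots=g_{k-1}=1$ and $x_n=g_n/g_{n+k}$. The recurrence says that $c_n=(g_n+g_{n+k})/g_{n+j}$ satisfies $c_n=\lambda c_{n+k}$. So $g_{n+k}=c_ng_{n+j}-g_n$, with coefficients of bounded degree. The degrees therefore grow at most linearly.

## §4. Critical Maps

In §§4–7 we assume $k\ge3$, $a_1a_{k-1}\ne0$ and $\delta=1$. By Theorem 1, all $b_j$ vanish. We write $t_n=B_n=x_n+b$, and scale $x$ so that $a_{k-1}=1$.

As in [BK2], (1.3) gives a string of valuations
$$\{t_0=0\}\to[k-1,k)\to\cdots\to[0,k)\to\cdots\to[0,1)\to\{x_{k-1}=0\}\to\cdots\to\{x_0=0\}.\tag{4.1}$$
Along it, $\varphi[k-i,k)=m'+im$ and $\varphi[0,i)=m+im'$. Taking $i=k$ shows that $m=m'$. We rescale so that $m=m'=1$. Then
$$\varphi[0,i)=\varphi[k-i,k)=i+1\qquad(1\le i\le k).\tag{4.2}$$

The *reversed* sequence $\tilde x_n=t_{-n}/a_1$ satisfies a recurrence of the same type. Reversal exchanges $\tau$ with $\tau'$ and $Y$ with $Y'$, and it preserves properties (a)–(c). So each statement below has a mirror image.

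Call an irreducible variety of codimension 2 in $(\mathbf P^1)^k$ *horizontal* if $x_1,\dots,x_{k-2}$ are algebraically independent on it.

**Lemma 4.1.** *Consider distinct irreducible varieties $Z\subset\mathbf C^k$ of codimension 2 with $\varphi(\operatorname{ord}_Z)=-1$.*

*(i) Their degrees add up to at most $(k+1)^2-2$.*

*(ii) At most 8 of them are horizontal. This count may also include horizontal $Z$ on which exactly one of $x_0,x_{k-1}$ is infinite and $\varphi(\operatorname{ord}_Z)=1$.*

*Proof.* Take $P,P',N$ as in (c). The following numbers are correct up to arbitrarily small multiples of $N$.

Both polynomials have degree $(k+1)N$ and multiplicity $N$ along each $Z$. By (4.2) with $i=k-1$, they also have multiplicity $N$ along two linear spaces of codimension 2 at infinity. Bézout's theorem gives (i).

Over the field $\mathbf C(x_1,\dots,x_{k-2})$ they define curves of bidegree $(2N,2N)$ in $\mathbf P^1\times\mathbf P^1$. These have intersection number $8N^2$, and each horizontal $Z$ contributes at least $N^2$. ∎

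We denote the coordinates on $Y$ by $x_1,\dots,x_k$, so that $Y=\{A_0=x_k=0\}$. The later terms $x_n$ are rational functions on $Y$ as long as no denominator vanishes identically. The sign $\equiv$ will refer to $Y$.

Let $Y_n$ be the closure of the image of $Y$ under $(x_n,\dots,x_{n+k-1})$. Let $Y_n'$ be its mirror image, the corresponding backward image of $Y'$. Call the time $n$ *regular* if $t_iA_i\not\equiv0$ for $1\le i<n$. In that case $\tau_n=\operatorname{ord}_{Y_n}$ and $\varphi(\tau_n)=-1$. Different regular times give different $Y_n$, since $\tau_0$ is an affine divisor and $\tau_1,\dots,\tau_n$ are not.

**Lemma 4.2.** *No point of $Y$ has $t_n\ne0$ for all $n\ge1$. If $t_1\cdots t_{n-1}\not\equiv0$ and $\dim Y_n=k-2$, then $n$ is regular.*

*Proof.* The first claim is (d) for the reversed recurrence. For the second, suppose $A_i\equiv0$ with $i<n$ minimal. Then $Y_{i+1}\subset Y_1$, with equality by dimension. So no $t_j$ vanishes identically, and a very general point of $Y$ contradicts the first claim. ∎

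We say that $\tau$ is *confined at time $M$* if $\tau_{M+1}=\tau'$ and none of $\tau_1,\dots,\tau_M$ is an affine divisor. The next proof counts zeros and poles in the manner of Halburd [H]. Its bound on $M$ is that of [BK2, Lemma 5.2].

**Lemma 4.3.** *If $\tau$ is confined at time $M$, then $\sum_{i=1}^M\tau(x_i)\ge0$. If moreover $b\ne0$ and $M$ is regular, then $M\le k+3+2/(k-1)$.*

*Proof.* Put $N(v,n)=\deg D$ if $v=D_n$ for a prime divisor $D$ of $\mathbf P^k$, and $N(v,n)=0$ otherwise. Every $D_n$ is an affine divisor, a member of (4.1), or one of $\tau_1,\dots,\tau_M$. Principal divisors have degree zero. With (a), this gives
$$\sum_vN(v,n)\,v(x_0)=0,\qquad\sum_vN(v,n)\,\varphi(v)=k+1.\tag{4.3}$$

Let $S(v)=\sum_nN(v,n)s^n$. For $v=\{t_0=0\}$ and $v=\tau$ this converges when $s<1$, since $N(v,n)\le\deg f^n$. Also $S(v_1)=sS(v)+N(v_1,0)$. By (4.3), $S(\{t_0=0\})+S(\tau)\to\infty$ as $s\uparrow1$.

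Dividing by this sum and passing to a limit, we find $n_1,n_2\ge0$ with $n_1+n_2=1$ and
$$(k-1)n_1=n_2\sum_{i=1}^M\tau(x_i),\qquad(k^2+2k-1)n_1+n_2\sum_{i=1}^M\varphi(\tau_i)\ge0.$$
The first relation gives the first claim. Under the further hypotheses the two sums are $1$ and $-M$, which gives the second. ∎

Suppose that $b\ne0$ and $Y_n=Y'_{n'}$ for regular times $n,n'$. Then $\tau$ is confined at a regular time $M$. So such a coincidence forces
$$x_M\equiv-b,\qquad M\le k+3\ \text{ if }k\ge4,\qquad M\le7\ \text{ if }k=3.\tag{4.4}$$

Suppose that $a_j=\rho^{k-1-j}$ for some $\rho$, as is always the case when $k=3$. Put
$$r=\rho^{k-1},\qquad\kappa=b+1/\rho,\qquad e=a(1-\rho)+rb.$$
Then
$$A_{n+1}+rt_{n+1}=(x_{n+k+1}+r)\,t_{n+1}=\rho x_{n+k}(x_n+\kappa)+e.\tag{4.5}$$
We call the recurrence *special* if it has this form and $e=0$. Reversal preserves this property and replaces $\rho$ by $1/\rho$. It exchanges the conditions $r=b$ and $\kappa=0$, and it preserves the condition $\kappa=r$.

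In the special case $x_{k+1}\equiv-r$. Unless $k=3$ and $a=r$, none of $A_2,\dots,A_{k-1}$ vanishes on the linear space $\{x_k=0,\,x_{k+1}=-r\}$. So, with that exception,
$$k\text{ is regular and }Y_k=\{x_k=0,\ x_{k+1}=-r\}.\tag{4.6}$$

Write $z_i=x_{k+i}$.

**Lemma 4.4.** *If the recurrence is not special, then $k$ is regular and $\deg Y_n=n$ for $n<k$. Further, $Y_k=\{x_k=R=0\}$, where $R(z_1,\dots,z_{k-1})$ is irreducible, has degree at least $k-2$, and has degree one in $z_{k-1}$.*

*Proof.* Work on $\{x_k=0\}$, and fix $n\le k$. Put $p_0=1$ and $p_i=\sum_{l<i}a_{i-l}p_l/z_i$. Let $E_i$ be the affine form $A_i$ with $t_1,\dots,t_{n-1}$ set to zero. Repeated substitution of $t_i=A_i/z_i$ gives
$$A_0=\sum_{i<n}p_iE_i.\tag{4.7}$$
This expression is affine in $x_n,\dots,x_{k-1}$, and the coefficients of these variables are polynomials in the $1/z_i$. For $n<k$, the coefficient of $x_n$ is nonzero, and that of $x_{k-1}$ has constant term 1. The remaining terms have degree at most 0 in $z$. For $n=k$ they include $z_{k-2}/z_{k-1}$.

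So the polynomial $R_n=z_1\cdots z_{n-1}A_0$ has degree $n$ for $n<k$, and degree $k-1$ for $n=k$.

For $n<k$ write $R_n=t_nR'+R''$. Then $R_{n+1}=A_nR'+z_nR''$. If $R_n$ is irreducible, then $R'$ and $R''$ are nonzero and coprime. So $R_{n+1}$ is irreducible, apart from one factor $A_n$ when $A_n$ divides $R''$.

For $n=1$, this divisibility says that the recurrence is special. For $2\le n\le k-2$, it would give $R''/(z_1\cdots z_{n-1})=q(z)A_n$. The coefficient of $x_{k-1}$ shows that $q$ is a polynomial in the $1/z_i$ with nonzero constant term. Then $qA_n$ contains the monomial $z_{n-1}$, which is impossible.

So a factor can split off only from $R_k$. Finally, for $n<k$ the polynomial $R_n$ is proportional to neither $t_n$ nor $A_n$, which gives regularity. ∎

## §5. The Case $b=0$

The form $\bigwedge dx_i/x_i$ is now invariant up to sign, and $\varphi(v)+\sum_{i=0}^{k-1}v(x_i)$ is constant along orbits. So every $v$ in the orbit of $\tau$ or $\tau'$ satisfies
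$$\operatorname{ord}_v(dx_0\wedge\cdots\wedge dx_{k-1})=\sum_{i=0}^{k-1}v(x_i)=-\varphi(v).\tag{5.1}$$
Call such a $v$ a *marker* if $v(x_0)=\cdots=v(x_{k-2})=0<v(x_{k-1})$ and the residues of $x_1,\dots,x_{k-2}$ are algebraically independent. For instance, $\tau_1$ is a marker.

**Lemma 5.1.** *There are at most two markers.*

*Proof.* By (5.1), a marker $v$ is not an affine divisor. So its center is $\{x_{k-1}=Q=0\}$, where $Q(x_0,\dots,x_{k-2})$ is irreducible and involves $x_0$. By (1.2) and (5.1), $v$ is monomial in $(x_{k-1},Q)$, with $v(Q)=1$. Thus $v$ is determined by $Q$ and the positive integer $v(x_{k-1})=-\varphi(v)$.

By (b), we may assume that the polynomial $P$ in (c) is not divisible by $x_{k-1}$. Then $Q^{v(P)}$ divides $P|_{x_{k-1}=0}$. If $l$ markers share the same $Q$, one of them has $-\varphi(v)\ge l$. Comparing degrees in $x_0$ bounds the number of markers by $\varphi[0]=2$. ∎

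### Recurrences which are not special

Suppose $A_k\not\equiv0$. For $k\ge4$ this holds because $\deg R\ge2$. Then $x_{2k},\dots,x_{3k-1}$ have simple poles at $\tau$. Indeed, their leading coefficients $\xi_0,\dots,\xi_{k-1}$ satisfy
$$z_i\xi_i=\xi_{i-1}+a_{k-2}\xi_{i-2}+\cdots+a_{k-i}\xi_0,$$
and the right side is nonzero because $z_1,\dots,z_{k-2}$ are independent. The ratios of $\xi_0,\dots,\xi_{k-2}$ are birational coordinates on $Y$. So $\xi_{k-1}=F(\xi_0,\dots,\xi_{k-2})$, with $F$ homogeneous of degree one.

**Lemma 5.2.** *$F$ does not depend on $\xi_0$.*

*Proof.* Otherwise the ratios of $\xi_1,\dots,\xi_{k-1}$ are independent. For $0\le i\le k-2$, the residue of $x_{3k+i}$ is then the nonzero function
$$(a_1\xi_{i+1}+\cdots+a_{k-1-i}\xi_{k-1})/\xi_i.$$
Those with $i\ge1$ are independent, and $x_{4k-1}$ vanishes at $\tau$. So $\tau_{3k}$ is a marker. It differs from $\tau_1$, because $\tau_{3k-1}\ne\tau$.

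By the mirror image of Lemma 4.4, $\operatorname{ord}_{Y'_k}$ is also a marker. It differs from $\tau_1$ because $A_k\not\equiv0$. By Lemma 5.1 it equals $\tau_{3k}$. So $\tau$ is confined at time $4k-1$, with $\sum\tau(x_i)=2-k<0$. This contradicts Lemma 4.3. ∎

We now compute $F$. Put $E_i=a+\sum_{l=1}^{i-1}a_{k+l-i}z_l$. By (4.7) with $n=k$,
$$z_{k-1}=-E_{k-1}H/G,\qquad G=\sum_{i=0}^{k-2}p_iE_i,\qquad H=\sum_{i=0}^{k-2}a_{k-1-i}p_i.\tag{5.2}$$

*Order $k\ge5$.* Replace $(\xi_0,\xi_1)$ by $(\epsilon\xi_0,\epsilon\xi_1)$ and let $\epsilon\to0$. Then $z_1$ is unchanged, $z_2\to0$, and $z_3,\dots,z_{k-2}$ tend to independent functions of $\xi_2,\dots,\xi_{k-2}$.

By (5.2), $z_{k-1}$ tends to $-E_{k-1}H^*/G^*$, evaluated at $z_2=0$. Here $G^*$ and $H^*$ are the sums over $2\le i\le k-2$, with the $p_i$ replaced by
$$p_2^*=1,\qquad p_i^*=\sum_{2\le l<i}a_{i-l}p_l^*/z_i.$$
By Lemma 5.2 this limit does not depend on $z_1$, so neither does $G^*/E_{k-1}$. But when $z_{k-2},\dots,z_3$ tend to infinity in that order, $z_{k-2}G^*/E_{k-1}$ tends to $a+z_1$. This is a contradiction.

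*Order $k=4$.* Take $(\xi_0,\xi_1,\xi_2)=(z,1,s)$. Then $z_1=z$, $z_2=(1+a_2z)/s$ and $p_2=(a_2+a_1^2/z)/z_2$, and
$$F=-\frac{(s+a_2+a_1z)\,\big(a+aa_1/z+(a+z)p_2\big)}{(a+a_2z+z_2)\,(1+a_1a_2/z+a_1p_2)}.$$

Suppose $a\ne0$. As $s\to\infty$, $F/s\to-(a+z)/(a_1(a+a_2z))$, so $a_2=1$. As $s\to0$, we then have $F/s\to-a(1+a_1z)/(1+z)$, so $a_1=1$. The recurrence is special, contrary to assumption.

Suppose $a=0$. As $s\to0$,
$$F/s^2\to-\frac{z(a_2+a_1z)(a_1^2+a_2z)}{(1+a_2z)^2(z+a_1a_2)}.$$
This is nonzero and vanishes at $z=0$. So it depends on $z$, contrary to Lemma 5.2.

*Order $k=3$.* Here $a\ne0$ and $\rho\ne1$, and (5.2) reads
$$z_2=-\frac{(z_1+a)(z_1+\rho^2)}{a(z_1+\rho)}.$$
So $A_3=a+\rho z_1+z_2$ vanishes on $Y$ only if $a=\rho=-1$, which is (0.7).

Otherwise Lemma 5.2 makes $(1+\rho z_1)/z_2$ constant. This forces $a=\rho$ and $\rho^3=1$. But [BK3, Theorem 1] states that $x_{n+3}x_n=a+\omega x_{n+1}+x_{n+2}$ has $\delta>1$ whenever $a\neq0$ and $\omega$ is a nonreal cube root of unity.

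### Special recurrences

Here $\kappa=1/\rho$ and $a(1-\rho)=0$. If $\kappa=r$, we have (0.4) or (0.5). Suppose $\kappa\ne r$. Then $a=0$, so the $A_n$ are homogeneous.

On a space with coordinates $z_1,\dots,z_{k-1}$, put $z_0=0$ and $\theta_i=z_i/(z_{i-1}+\kappa)$. Consider the hyperplanes
$$\Lambda_i=\{\theta_i=-\rho r\}\quad(1\le i<k),\qquad\Lambda_i'=\{z_i+r=-z_{i-1}/r\}\quad(2\le i<k).$$
None contains the origin, and $\Lambda_i'=\Lambda_i$ exactly when $r^2=\kappa$. Say that $\tau_n$ has *type* $\Lambda$ if it is the order along $\{0\}\times\Lambda$. By (4.6), $\tau_k$ has type $\Lambda_1$.

Let $\tau_n$ have one of these types. By (4.5), the $k$ terms after $0,z_1,\dots,z_{k-1}$ have simple poles, with $\xi_i/\xi_{i-1}=\rho/\theta_i$. They are followed by terms with residues $u_1,\dots,u_k$, where
$$u_k=0,\qquad u_{i+1}+r=\theta_iu_i.$$
We need three cases.

1. *Type $\Lambda_i$ with $i<k-1$.* The other $\theta_l$ are coordinates on $\Lambda_i$. So $u$ ranges over the hyperplane $u_{i+1}=-\rho r(u_i+\kappa)$, and the zero is simple. By (4.5), the next terms $z'_1,\dots,z'_{k-1}$ satisfy $z'_{i+1}+r=-z_i'/r$. Both relations are inhomogeneous. The first shows that $z'_1,\dots,z'_i$ are nonzero and that $z_i'$ is nonconstant. The second then shows that the remaining $z'_l$ are nonzero. So $\tau_{n+3k-1}$ has type $\Lambda'_{i+1}$.

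2. *Type $\Lambda_{k-1}$.* In the same way, $\tau_{n+2k}$ is the order along $\{x_{k-2}=-\kappa,\ x_{k-1}=0\}=Y_k'$.

3. *Type $\Lambda_1$, or type $\Lambda_2'\ne\Lambda_2$.* Here $\theta_2,\dots,\theta_{k-1}$ are independent. So are $u_2,\dots,u_{k-1}$, and $\tau_{n+2k}$ is a marker.

If $r^2\ne\kappa$, we obtain three distinct markers $\tau_1,\tau_{3k},\tau_{6k-1}$, contrary to Lemma 5.1.

If $r^2=\kappa$, the orbit passes through the types $\Lambda_1,\dots,\Lambda_{k-1}$ and is then confined. It has $k$ zeros and $k(k-1)$ poles, contrary to Lemma 4.3.

## §6. The Case $b\ne0$, $k\ge4$

### Recurrences which are not special

Since $\deg R\ge2$, the only affine relation on $Y_{k+1}$ is $bx_{2k}=A_k$. In particular $x_{k+1},\dots,x_{2k}$ are nonconstant.

If $x_{2k+1}\equiv c$, then $A_{k+1}-ct_{k+1}=\rho(A_k-bx_{2k})$ as affine forms, for some $\rho$. Comparing coefficients shows that the recurrence is special. So $x_{2k+1}$ is nonconstant, and $k+2$ is regular.

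Eliminate $x_{k+1}$ between $bx_{2k}=A_k$ and $x_{2k+1}t_{k+1}=A_{k+1}$. The result is linear in $x_{k+2}$, with coefficient proportional to $a_1^2+a_2x_{2k+1}\not\equiv0$. So $x_{k+3},\dots,x_{2k+1}$ determine $x_{k+2}$. Hence $\dim Y_{k+3}=k-2$, and $k+3$ is regular.

Lemma 4.4 now gives
$$\sum_{n=1}^{k+3}\deg Y_n\ge\frac{k(k-1)}2+2(k-2)+2.$$
The same holds for the $Y_n'$, and by (4.4) the two families are disjoint. Their total degree is at least $k^2+3k-4$, which exceeds $(k+1)^2-2$. This contradicts Lemma 4.1(i).

### Special recurrences

If $r=b$ and $\kappa=0$, we have (0.6). Otherwise, after a reversal, we may assume $r\ne b$.

Put $y_i=x_{k+1+i}$ and $w_i=x_{2k+2+i}$. By (4.6) and the relation $bx_{2k}=A_k$, any $k-2$ of $y_1,\dots,y_{k-1}$ are coordinates on $Y$. Put $\lambda=\rho\kappa/(b-r)$ and $q_i=(y_i+\kappa)/(y_{i+1}+b)$. Then (4.5) gives
$$y_k=\lambda y_{k-1}-r,\qquad w_0+r=\frac{\rho(\kappa-r)y_k}{y_1+b},\qquad w_i+r=\rho q_iw_{i-1}\quad(1\le i<k).$$
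None of $x_1,\dots,x_{2k+1}$ is identically $-b$. By (4.4), the $Y_n$ and the $Y'_n$ at regular times are therefore distinct.

Call a run $x_{n+1},\dots,x_{n+k-2}$ *free* if its terms are algebraically independent on $Y$. By Lemma 4.2, a free run with $t_1\cdots t_{n-1}\not\equiv0$ gives a regular time with $Y_n$ horizontal. The runs starting at $x_2$, $y_1$ and $y_2$ are free.

The run starting at $w_j$ is free if there is a divisor of $Y$ on which $w_j$ has a pole and $q_{j+1},\dots,q_{j+k-3}$ are independent. This gives the following.

- If $\kappa\ne r$, the divisor $y_1=-b$ shows that the run starting at $w_0$ is free. If also $\kappa\ne0$, so is the run starting at $y_k$, because it determines $y_{k-1},y_1,\dots,y_{k-3}$.
- If $\kappa\in\{0,r\}$, the divisor $y_2=-b$ shows that the run starting at $w_1$ is free. It shows the same for $w_2$, provided $q_{k-1}$ is nonconstant. This proviso fails only when $\kappa=r$ and $\rho^3r^2=1$.

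Set that last case aside. If $\kappa\ne0$, we have five horizontal $Y_n$ and, by symmetry, five horizontal $Y_n'$. This contradicts Lemma 4.1(ii).

If $\kappa=0$, we have six horizontal $Y_n$. The reversed recurrence has $r=b$ and $\kappa\ne0$. For it, $Y_1$ and $Y_{k+1}$ are horizontal, $t_{k+1}\equiv0$, and $A_{k+1}=\rho\kappa x_{2k}\not\equiv0$. So its $\tau_{k+2}$ is the order along a horizontal subvariety of $\{x_{k-1}=\infty\}$, and has $\varphi=1$. This makes nine in all, again a contradiction.

It remains to treat $\kappa=r$, $\rho^3r^2=1$. Here $\lambda=-\rho^2r$, so $\lambda r=b-r$ and $\lambda^2=\rho$. Also $\lambda\ne-\rho$, because $b\neq0$.

By (4.5), $x_j\equiv-r$ for the successive multiples $j$ of $k+1$. Further, the relation
$$L(n):\qquad x_{n+1}+r=\lambda x_n,\quad\text{equivalently}\quad t_{n+1}=\lambda(x_n+r),$$
implies $L(n+k)$ as long as $x_n\not\equiv-r$. It holds for $n=2k$.

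Put $M=k^2+k+1$. We check inductively that all times up to $M$ are regular. For $k+2\le n<M$ with $k\nmid n-1$, the variety $Y_n$ is the linear space cut out by two relations.

- The first is the relation $L(ik)$ whose indices lie in $[n,n+k)$.
- The second is $x_j=-r$ for the multiple $j$ of $k+1$ in $[n,n+k)$. If there is no such $j$, it is $A_n+rt_n=0$.

Since $k\ge4$ and $\lambda\ne-\rho$, neither $A_n$ nor $t_n$ vanishes on this space. At $n=ik$ with $i\le k$, the term $x_{n+1}$ is nonconstant, and $x_{n+k}=A_n/t_n$ is nonconstant or equal to $-r$. So $x_{n+k+1}=\lambda x_{n+k}-r\not\equiv0$, and the step at $ik+1$ is regular too.

Finally, $L(M-1)$ and $x_{M-1}\equiv-r$ give $t_M\equiv0$, and (4.5) gives $A_M\equiv0$. So $\tau$ is confined at the regular time $M>k+3$, contrary to Lemma 4.3.

## §7. The Case $b\ne0$, $k=3$

Now $A_n=a+\rho x_{n+1}+x_{n+2}$, $r=\rho^2$, and $Y$ is a line. The bound in Lemma 4.1(i) is 14.

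### Recurrences which are not special

Suppose $Y_3$ is a conic. As in §6, $x_4,\dots,x_7$ are nonconstant. So 7 is regular and $\sum_{n\le7}\deg Y_n\ge10$. The curves $Y'_1,\dots,Y'_4$ add at least 5, and (4.4) excludes a coincidence. This is too many. So $Y_3$ is a line, and by symmetry so is $Y_3'$.

Put $g=b(1+\rho)-a$. On $Y$ we have
$$x_4+r=e/t_1,\qquad t_2=g-\rho t_1,\qquad x_5=(a+x_4)/t_2.$$
Thus $Y_3$ is a line exactly when $g(r-a)=\rho e$. With $D=g+\rho+g\rho$ and $s=(1+\rho g)/b$, this gives
$$a=\frac{g\rho^2}D,\quad b=\frac{g(g+\rho)}D,\quad e=a(1+g),\quad x_4=gx_5-\rho^2,\quad x_6=sx_5+\frac{a-\rho^3}b.\tag{7.1}$$
Here $g\notin\{0,-1,-\rho\}$.

The reversed recurrence has $(\tilde\rho,\tilde g)=(1/\rho,-g/D)$. If $s=\tilde s=0$, then $g=-1/\rho=\rho D$. This gives $\rho=\pm1$ and $g=-\rho$, so $s$ and $\tilde s$ are not both zero.

*If $s=0$, then 6 is regular.* Otherwise $x_7$ is constant and $A_5\equiv0$. By (7.1), $x_6=\rho^4-\rho^3$, and
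$$x_7=\frac{a+x_6+\rho x_5}{b-\rho^2-x_5/\rho}.$$
So $x_7=-\rho^2$ and $a-\rho^3=-\rho^2b$. Then $x_6=-\rho^2$, so $\rho^2-\rho+1=0$ and $a=\rho^2/2$. But now $A_5=1-\rho^2/2\ne0$.

*If $s\ne0$, then 7 is regular.* Otherwise $x_7\equiv c_1$ and $x_8\equiv c_2$ are constant, and $A_6\equiv0$. Let $Q$ be the unique point of $Y_4$ where $x_6=0$. There $A_3=0$, so $Q$ also lies on $Y_1$. By (4.5), $(c_1+r)t_4=e\ne0$ at $Q$.

If $t_5\ne0$ at $Q$, then $f^3Q=(c_1,c_2,0)$. This point lies on $Y_4$, because $Q\in Y_1$. So $f^3Q=Q$, contrary to Lemma 4.2. Hence $t_5=0$ at $Q$, and $A_5=c_2t_5$ gives $c_1=-a$.

Comparing slopes in $A_4=c_1t_4$ and $A_5=c_2t_5$ gives $\rho+s=c_1g$ and $\rho s=c_2$. With $a+\rho c_1+c_2=0$ and (7.1), these yield $\rho(1+g)^2=0$, a contradiction.

The $Y_n$ and $Y_n'$ at regular times thus have total degree at least $8+7$. So two of them coincide, and (4.4) holds with $M=6$ or $7$. The value $M=6$ would give $s=\tilde s=0$.

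If $M=7$, then $Y_5=Y_3'$, and the mirror image of $x_4=gx_5-\rho^2$ reads $t_6+1/\rho=\tilde gt_5$. Comparing this with (7.1), and using $A_4=-bt_4$, we get
$$s=-g/D,\qquad(a-\rho^3)/b=sb-b-1/\rho,\qquad\rho+s=-bg.$$
Since $a=-\rho^2s$ and $sb=1+\rho g$, it follows that
$$b=(1-\rho)(\rho g-1/\rho),\qquad0=(1+\rho g)D^2-\rho D+g=g(1+g)(1+\rho)(1+\rho D).$$

If $\rho=-1$, then $s=g=2$ and $b=-2$, contrary to $sb=1+\rho g$. So $D=-1/\rho$. Then
$$s=\rho g=-\frac{1+\rho^2}{1+\rho},\qquad b=1+\frac1s=\frac{\rho^2-\rho}{1+\rho^2}.$$
The two expressions for $b$ give $\rho(1+\rho^2)^2+1+\rho=0$. By symmetry, $1/\rho$ satisfies the same equation. Together these give $\rho^5=1$ and $\rho^3+\rho+1=0$, which are incompatible.

### Special recurrences

As in §6, apart from (0.6) we may assume $r\ne b$. On $Y$ we have $x_4=-r$ and $x_5=(a-r)/t_2$. If $a=r$, the sequence continues $0,-r,0,-r,\dots$, contrary to Lemma 4.2. So $x_5$ is a coordinate on $Y$, and
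$$x_6=(a-\rho^3+x_5)/b,\qquad x_7=\lambda x_6-r,\qquad\lambda=\rho\kappa/(b-r).$$

*Suppose $\kappa=0$.* Then $b=-1/\rho$, $a=\rho/(1-\rho)$, and
$$x_8+r=\rho r^2/t_5,\qquad x_9+r=\rho x_8x_5/t_6,\qquad x_{10}+r=\rho x_9x_6/(b-r).$$
Both $x_8$ and $x_9$ have a pole at $t_5=0$. So does $x_{10}$, unless $a-\rho^3=b$.

In the latter case $x_{10}$ has a pole at $t_6=0$, unless $\rho^5=-1$. These two exceptional conditions together imply $\rho^3-\rho+1=0$, which no root of unity satisfies.

So $Y_n$ is horizontal for $n=1,4,5,7,8,9$. The reversed recurrence has $r=b$ and $\kappa\ne0$, which with $e=0$ imply $a\ne r$. It supplies three more horizontal varieties, as in §6. This contradicts Lemma 4.1(ii).

*Suppose $\kappa\ne0$.* Then $x_5,x_6,x_7$ are nonconstant, and 7 is regular in both directions. By (4.4) this already gives 14 distinct curves, so 8 is not regular. Hence $x_8$ and $x_9$ are nonzero constants, and $x_{10}\equiv0$.

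By (4.5), $t_6$ is proportional to $x_5+\kappa$, and $t_7$ is proportional to $x_6+\kappa$. Together with $e=0$, this says
$$a=\rho^3+\kappa-b^2,\qquad(b-r)^2=\rho\kappa^2,\qquad a(\rho-1)=\rho^2b.\tag{7.2}$$

If $\kappa=r$, the second equation gives $\rho^7=1$. The other two give $\rho^6-\rho^3+1=0$. These are incompatible.

If $\kappa\ne r$, then (4.5) also makes $x_7$ proportional to $t_5$. So $A_4=0$ at $x_5=-b$, that is, $a=(1+\rho)b-1/(\rho b)$. With the first and third equations of (7.2), this gives
$$b^2=(1-\rho)/\rho,\qquad(\rho^2-\rho+1)\big(\rho(1+\rho)b+1\big)=0.$$

If $\rho^2-\rho+1=0$, then $b=-\rho^2$ and $\kappa=-2\rho^2$. The second equation of (7.2) then fails.

Otherwise $\kappa=1/(1+\rho)$ and $\rho^4+\rho^3+1=\rho^2+\rho$, so $b-r=-1$. The second equation of (7.2) gives $\rho^2+\rho+1=0$, which contradicts the quartic relation.

This proves that $\delta=1$ only for the recurrences (0.4)–(0.7).

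## §8. Periodicity and Quadratic Growth

It remains to prove the assertions about growth in Theorem 2. That (0.6) has period $4k$ is [BK2, Theorem 5.6]. For $k=3$, [BK3, Theorem 5] gives the two recurrences of period 8. Also, [BK3, Theorem 3] gives quadratic growth for (0.5), and for (0.4) with $a\ne1$.

So let $k\ge4$, and consider (0.4) and (0.5) together. We no longer assume $\delta=1$. The statements (4.1) and (4.6), and the first equalities in (4.3) and (5.1), do not depend on that assumption.

Put $y_n=x_n+r$. Then (4.5) reads
$$y_{n+k+1}x_{n+1}=\rho x_{n+k}y_n.$$
By (4.6), $x_k$ and $y_{k+1}$ vanish simply at $\tau$. The residues of $x_{k+2},\dots,x_{2k-1}$ and $\eta=y_{k+1}/x_k$ are independent. So $x_{2k}$ and $x_{2k+1}$ have simple poles.

The residue of $y_{2k+2}=\rho x_{2k+1}y_{k+1}/x_{k+2}$ is $\eta$ times a nonzero function of $x_{k+2},\dots,x_{2k-1}$. Moreover,
$$y_{2k+i+1}/x_{2k+i}=\rho y_{k+i}/x_{k+i+1}\qquad(2\le i\le k-2).$$
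Hence $x_{2k+2},\dots,x_{3k-1}$ have finite and independent residues.

Next, $y_{3k}=\rho x_{3k-1}y_{2k-1}/x_{2k}$ and $x_{3k+1}=A_{2k+1}/x_{2k+1}$ vanish simply. By (1.2) and (5.1), $\tau_{2k+2}=\operatorname{ord}_{Y_k'}$. Thus $\tau$ is confined at time $3k+1$. Its zeros are $x_k$ and $x_{3k+1}$, and its poles are $x_{2k}$ and $x_{2k+1}$.

Put $N_n=N(\tau,n)$, with $N_n=0$ for $n<0$. The string (4.1) is now a cycle of length $3k-1$. It has $k$ poles and one zero, and it contains $k+1$ hyperplanes of $\mathbf P^k$. So (4.3) becomes
$$N_{n-k}-N_{n-2k}-N_{n-2k-1}+N_{n-3k-1}=c_n,$$
where $c_n$ has period $3k-1$ and positive mean. Therefore
$$\sum N_ns^n=\frac{\sum c_ns^n}{s^k(1-s^k)(1-s^{k+1})}.$$

This function has a triple pole at $s=1$. Its other poles lie on the unit circle and are at most double. So $N_n\sim Cn^2$ with $C>0$.

Counting poles gives $\deg x_n=N_{n-2k}+N_{n-2k-1}+O(1)$. Finally, $\deg f^n$ lies between the maximum and the sum of $\deg x_n,\dots,\deg x_{n+k-1}$. So it grows quadratically, and Theorem 2 is proved. ∎

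## References

Statement numbers in [BK1], [BK2] and [BK3] refer to the arXiv versions.

[BK1] E. Bedford and K. Kim, Periodicities in linear fractional recurrences: degree growth of birational surface maps, Michigan Math. J. 54 (2006), 647–670. arXiv:math/0509645.

[BK2] E. Bedford and K. Kim, Linear fractional recurrences: periodicities and integrability, Ann. Fac. Sci. Toulouse Math. (6) 20 (2011), 33–56. arXiv:0910.4409.

[BK3] E. Bedford and K. Kim, Dynamics of (pseudo) automorphisms of 3-space: periodicity versus positive entropy, Publ. Mat. 58 (2014). arXiv:1101.1614.

[BFJ] S. Boucksom, C. Favre and M. Jonsson, Degree growth of meromorphic surface maps, Duke Math. J. 141 (2008), 519–538.

[CZ] A. Cima and S. Zafar, Zero entropy for some birational maps of $\mathbf C^2$, J. Math. Anal. Appl. 474 (2019).

[CL] M. Csörnyei and M. Laczkovich, Some periodic and non-periodic recursions, Monatsh. Math. 132 (2001), 215–236.

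[DF] N.-B. Dang and C. Favre, Spectral interpretations of dynamical degrees and applications, Ann. of Math. 194 (2021). arXiv:2006.10262.

[GRW] B. Grammaticos, A. Ramani and R. Willox, Deautonomising the Lyness mapping, arXiv:2603.24871.

[H] R. G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, Proc. R. Soc. A 473 (2017).

[JM] M. Jonsson and M. Mustață, Valuations and asymptotic invariants for sequences of ideals, Ann. Inst. Fourier 62 (2012), 2145–2209.

[L] R. C. Lyness, Notes 1581, 1847 and 2952, Math. Gazette 26 (1942), 62; 29 (1945), 231; 45 (1961), 201.

[P] F. J. Palladino, On invariants and forbidden sets, arXiv:1203.2170.
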